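# Non-real eigenvalues of indefinite Sturm–Liouville problems: a short proof by normalising the maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, Chen, Philipp and Qi bounded the non-real eigenvalues of regular indefinite Sturm–Liouville problems with arbitrary self-adjoint boundary conditions. We give a short, self-contained proof of a slightly stronger form of their theorem. The idea is to prescribe the maximum of the eigenfunction instead of its $L^2$ norm, which removes the absorption argument behind their key lemma. The same idea improves their second theorem by a factor of four and gives an explicit bound for arbitrary integrable weights. We also show that the factor 2 in their bound on the imaginary part is optimal.

## 1. The theorem

Let $(a,b)$ be a bounded interval. Let $1/p,q,w\in L^1(a,b)$ be real, with $p>0$ and $w\ne0$ a.e. A number $\lambda$ is an *eigenvalue* if
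$$-(p\phi')'+q\phi=\lambda w\phi$$
has a solution $\phi\not\equiv0$, with $\phi,p\phi'\in AC[a,b]$, that satisfies a given self-adjoint boundary condition. There are two kinds of such conditions. As in [1], we attach a constant $c\ge0$ to each.

* **Separated:** $(p\phi')(a)=l\phi(a)$ and $(p\phi')(b)=r\phi(b)$, where $l,r\in\mathbb R\cup\{\infty\}$ and $\infty$ means the Dirichlet condition. Here $c$ is the sum of those of $|l|,|r|$ that are finite.
* **Coupled:** $(\phi,p\phi')^T(b)=e^{i\theta}R\,(\phi,p\phi')^T(a)$, where $\theta\in\mathbb R$, $R=(r_{ij})\in\mathbb R^{2\times2}$ and $\det R=1$. Here $c=(|r_{11}|+|r_{22}|+2)/|r_{12}|$ if $r_{12}\neq0$, and $c=|r_{11}r_{21}|$ otherwise.

Unmarked integrals are over $(a,b)$ with respect to $dx$. Write
$$d\mu=\frac{dx}{p},\qquad L=\mu([a,b]),\qquad \|f\|_{p,2}^2=\int p|f|^2,\qquad q_-=\max(-q,0).$$
The constants of [1] are
$$\alpha=c+\|q_-\|_1,\qquad \beta=\alpha+\sqrt{\alpha(\alpha+1/L)},\qquad \gamma=\sqrt{2\beta+1/L}.$$

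**Theorem 1.** *Let $g\in AC[a,b]$ be real, with $g(a)=g(b)=0$, $\|g'\|_{p,2}<\infty$ and $gw>0$ a.e. Let $\varepsilon>0$ satisfy*
$$\mu\{pgw<\varepsilon\}\le\frac1{2\gamma^2}.\tag{1}$$
*Then every non-real eigenvalue $\lambda$ satisfies*
$$|\operatorname{Im}\lambda|\le\frac2\varepsilon\,\beta\gamma\,\|g'\|_{p,2},\tag{2}$$
$$|\lambda|\le\frac2\varepsilon\Big(\beta\gamma\,\|g'\|_{p,2}+\big(\beta^2+\gamma^2\|q_-\|_1\big)\|g\|_\infty\Big).\tag{3}$$

The main theorem of Behrndt, Chen, Philipp and Qi [1, Theorem 3.2] is this statement with $|\operatorname{Re}\lambda|$ and $\|q\|_1$ in place of $|\lambda|$ and $\|q_-\|_1$ in (3). So Theorem 1 contains it.

## 2. Previous work and what is new

Mingarelli [5] asked for a priori bounds on the non-real eigenvalues. Qi and Chen [6] obtained them for $p=1$, Dirichlet conditions and special weights, and [1] extended their method to the setting above. Kikonko and Mingarelli [4] improved the bounds for Dirichlet conditions. Qi, Xie and Chen [7] gave upper and lower bounds under integrability assumptions alone. Behrndt, Schmitz and Trunk [2, 3] treated singular problems on the line.

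The proofs in [1], [6] and [2, §3] measure everything against the $L^2$ norm of $\phi$. This creates a loop. The equation bounds $\phi'$ by the potential and boundary terms, and these must in turn be bounded using $\phi'$. An absorption argument closes the loop. In [1] this is the key Lemma 3.1, proved by combining two inequalities for $\|\phi'\|_{p,2}$ and $\|\phi\|_\infty$, solving a quadratic inequality and substituting back. The theorem is then deduced from double integrals involving the tails $\int_x^b w|\phi|^2$, separately for the real and imaginary parts.

**The new step is to normalise by $\max|\phi|=\gamma$.** The potential and boundary terms are then bounded from the start, so the loop never forms. The definition of $\gamma$ also lets one read off the required lower bound on the $L^2$ norm. No preliminary lemma on eigenfunctions is needed. We also dispense with the tail integrals, and obtain both bounds from one integration by parts.

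The individual tools are not new:

* The boundary computation, the function $g$ and the elementary inequality "maximum $\le$ mean $+$ variation" are used in [1].
* Splitting along a sublevel set and using $|q|=q+2q_-$ come from [6]. That paper also uses a direct multiplier, in the special case $g=w\in AC$.
* Bounds on $|\lambda|$ in terms of $q_-$ appear in [2] for a singular problem.

Section 3 contains the whole proof. Section 4 gives further results and is not needed for it. I know [3], [4] and [7] only from their abstracts, and I make no numerical comparison with their bounds.

## 3. Proof of Theorem 1

Let $\phi$ be an eigenfunction for $\lambda$, and put
$$F=p\phi'\bar\phi,\qquad E=p|\phi'|^2+q|\phi|^2,\qquad B=F(b)-F(a).$$
Then $F$ is absolutely continuous, and $E$ is real and integrable. The differential equation gives
$$\lambda w|\phi|^2=E-F'.\tag{4}$$

### Unwinding the definitions

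The constants are defined so that
$$\beta^2=\alpha\gamma^2,\qquad B\in\mathbb R,\qquad |B|\le c\max|\phi|^2.\tag{5}$$
The first relation is $(\beta-\alpha)^2=\alpha(\alpha+1/L)$, expanded. The other two are evident from the following formulas for $B$.

For separated conditions, $B=r|\phi(b)|^2-l|\phi(a)|^2$, with Dirichlet terms omitted. For coupled conditions, put $(u,u_1)=(\phi,p\phi')(a)$, $v=r_{11}u+r_{12}u_1$ and $v_1=r_{21}u+r_{22}u_1$. Then $|v|=|\phi(b)|$ and $B=v_1\bar v-u_1\bar u$. Since $r_{12}u_1=v-r_{11}u$ and $r_{12}v_1=r_{22}v-u$, we have
$$r_{12}B=r_{11}|u|^2+r_{22}|v|^2-2\operatorname{Re}(u\bar v).$$
If $r_{12}=0$, then $r_{11}r_{22}=1$ and $B=r_{11}r_{21}|u|^2$.

### The argument

Scale $\phi$ so that $\max|\phi|=\gamma$.

**Step 1.** Integrating (4) gives $\lambda\int w|\phi|^2=\int E-B$. The right side is real and $\lambda$ is not, so both sides vanish. Thus $\int E\le c\gamma^2$. Adding $\int q_-|\phi|^2\le\gamma^2\|q_-\|_1$ once, and then a second time, gives
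$$\|\phi'\|_{p,2}^2\le\alpha\gamma^2=\beta^2,\qquad \int\big(p|\phi'|^2+|q||\phi|^2\big)\le\beta^2+\gamma^2\|q_-\|_1.\tag{6}$$

**Step 2.** Put $I=\int gw|\phi|^2$. Multiply (4) by $g$ and integrate by parts:
$$\lambda I=\int g'F+\int gE.$$
By (6) and Cauchy–Schwarz, the first integral has modulus at most $\beta\gamma\|g'\|_{p,2}$. The second is real and has modulus at most $(\beta^2+\gamma^2\|q_-\|_1)\|g\|_\infty$. So (2) and (3) both follow if $I\ge\varepsilon/2$.

**Step 3.** Put $N=(\int|\phi|^2d\mu)^{1/2}$. The maximum of $|\phi|^2$ is at most its $\mu$-mean plus its total variation. Hence, by (6) and Cauchy–Schwarz,
$$\frac1L+2\beta=\max|\phi|^2\le\frac{N^2}L+2\int|\phi\phi'|\le\frac{N^2}L+2\beta N.$$
So $N\ge1$. Now split the integral defining $N^2$ according to whether $pgw<\varepsilon$ or not:
$$1\le N^2\le\gamma^2\mu\{pgw<\varepsilon\}+\frac I\varepsilon\le\frac12+\frac I\varepsilon.$$
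Therefore $I\ge\varepsilon/2$. ∎

## 4. Further results

A non-real eigenvalue can exist only if $\alpha>0$. Otherwise (6) makes $\phi$ constant, and then $q=\lambda w$ a.e., which is impossible.

### 4.1. The other two theorems of [1]

**Exceptional real eigenvalues.** Suppose that $\lambda$ is real and has an eigenfunction with $\lambda\int w|\phi|^2\le0$. Integrating (4) still gives $\int E\le B\le c\gamma^2$. The rest of the proof of (3) is unchanged, so (3) holds for such $\lambda$. This contains [1, Theorem 4.3].

**Weights with non-zero mean.** Suppose that $\int w\ne0$ and $\alpha>0$, and let
$$d\ge d_0:=1+\frac{\|w\|_1}{|\int w|}.$$
*Then Theorem 1 also holds with $\beta=\alpha d$ and $\gamma=\sqrt\alpha\,d$.*

Indeed, $\beta^2=\alpha\gamma^2$ still holds, so only the inequality $N\ge1$ needs a new proof. The function $\gamma^2-|\phi|^2$ has minimum $0$ and total variation at most $2\beta N$, so its values lie in $[0,2\beta N]$. Step 1 gives $\int w|\phi|^2=0$. With $w_\pm=\max(\pm w,0)$, it follows that
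$$\gamma^2\Big|\int w\Big|=\Big|\int w\,(\gamma^2-|\phi|^2)\Big|\le2\beta N\max_\pm\|w_\pm\|_1=\beta Nd_0\Big|\int w\Big|.$$
Since $\gamma^2=\beta d$, we get $N\ge d/d_0\ge1$. ∎

The choice $d=2d_0$ gives [1, Theorem 3.6]. The choice $d=d_0$ divides both bounds by four and weakens the condition on $\varepsilon$.

### 4.2. A bound without the function $g$

A function $g$ as in Theorem 1 need not exist. For example, $w$ may take both signs on sets of positive measure in every subinterval. Working near the maximum of $|\phi|$ handles all weights. Bounds in this generality were already given in [7]; the point here is the simple formula and proof.

Assume $\alpha>0$, and put $\ell=\min\{L,1/(4\alpha)\}$ and $W(x)=\int_a^xw$. Define
$$\omega=\min_J\|W-W_J\|_{L^2(J,\mu)},$$
where $J$ ranges over the closed subintervals with $\mu(J)=\ell$ and $W_J$ is the $\mu$-mean of $W$ on $J$. These intervals form a compact family on which the norm is continuous. As $W$ is constant on none of them, $\omega>0$.

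**Theorem 2.** *Every non-real eigenvalue satisfies $|\lambda|\le4\sqrt\alpha/\omega$.*

*Proof.* Scale so that $\max|\phi|=|\phi(x_0)|=1$. By homogeneity, (6) gives
$$\int p|\phi'|^2\le\alpha,\qquad\int\big(p|\phi'|^2+|q||\phi|^2\big)\le2\alpha.$$
Choose $J\ni x_0$ with $\mu(J)=\ell$. On $J$, Cauchy–Schwarz gives $|\phi-\phi(x_0)|\le\sqrt{\alpha\ell}\le\frac12$, so $|\phi|\ge\frac12$. Hence $m=p\phi'/\phi$ is absolutely continuous on $J$, and $\|m\|_{L^2(J,\mu)}\le2\sqrt\alpha$. It satisfies the Riccati equation
$$(m+\lambda W)'=\frac{q\phi^2-p(\phi')^2}{\phi^2}.$$
So $m+\lambda W$ traces a curve of length at most $8\alpha$ on $J$. This curve stays within $4\alpha$ of its arclength midpoint $z$. The mean is the best constant approximation in $L^2$, so
$$|\lambda|\,\omega\le\|\lambda W-z\|_{L^2(J,\mu)}\le2\sqrt\alpha+4\alpha\sqrt\ell\le4\sqrt\alpha.\qquad∎$$

### 4.3. Optimality

**Proposition 3.** *The factor $2$ in (2) cannot be replaced by a smaller number, even when $|w|=1$.*

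*Proof.* By the intermediate value theorem there is $s>0$ with
$$A:=\int_0^se^{-x^2/2}dx=\frac{e^{-s^2/2}}s.$$
Let $\eta>0$ and $T=s+\eta$. Put $g=e^{-x^2/2}$ on $[0,s]$, and let $g$ decrease linearly to $0$ on $[s,T]$. On $(0,T)$ put $w=1$ and $p=-x/g'$. Extend $g,w,p$ evenly to $[-T,T]$, and then to $[a,b]=[-T,3T]$ by
$$(g,w,p)(x+2T)=(-g,-w,p)(x).$$
Then $g$ satisfies the hypotheses of Theorem 1. Moreover $pg'=|x-T|-T$. Thus $w=-(pg')'$ and $(pg')(a)=(pg')(b)$, and
$$\|g'\|_{p,2}^2=\int gw\le4(A+\eta).$$

On $[0,s]$ we have $pgw=1$, and $\mu([0,s])=A$. Also
$$A_\eta:=\mu([s,T])=e^{-s^2/2}\,\frac{\log(1+\eta/s)}{\eta}<A,$$
and $A_\eta\to A$ as $\eta\to0$. Therefore $L=4(A+A_\eta)$ and $\mu\{pgw<1\}\le4A_\eta<L/2$.

For $t>0$, take $q=-t^2p(g')^2$ and periodic boundary conditions, for which $c=0$. Differentiation shows that $\phi=e^{itg}$ is an eigenfunction with eigenvalue $\lambda=it$. Here $\alpha=t^2\|g'\|_{p,2}^2$, so $\beta=t\gamma\|g'\|_{p,2}$ by (5).

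As $t\to0$ we have $\gamma^2\to1/L$, so (1) holds with $\varepsilon=1$ for small $t$. The right side of (2), divided by the left side, is then
$$2\gamma^2\|g'\|_{p,2}^2\ \xrightarrow[t\to0]{}\ \frac{2\|g'\|_{p,2}^2}{L}\le\frac{2(A+\eta)}{A+A_\eta}.$$
The last expression tends to $1$ as $\eta\to0$. ∎
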